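# A short proof that groups acting properly on hyperbolic spaces act properly on $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterji, Dahmani, Haettel and Lécureux showed that a group acting properly on a $\delta$-hyperbolic space, preserving a non-collapsing measure of entropy $h$, acts properly on an $L^p$-space for every $p>\max(1,h\delta/\log 2)$. We give a short proof directly from the four-point inequality. The main step is the recursion $f\mapsto\frac12(f+Sf)$, where $S$ is a local supremum. Each application halves the error in the Gromov product, by a one-line cancellation.

## 1. Introduction

In a metric space $(X,d)$, write $(x|y)_a=\frac12\big(d(a,x)+d(a,y)-d(x,y)\big)$. The space is *$\delta$-hyperbolic* if
$$(x|y)_a\ \ge\ \min\{(x|z)_a,(z|y)_a\}-\delta\qquad\text{for all }a,x,y,z\in X.\tag{H}$$
Fix $o\in X$. A Radon measure $\mu$ on $X$ is *non-collapsing* if $\inf_a\mu(B(a,C))>0$ for some $C$. Its *volume entropy* is $h=\limsup_{r\to\infty}r^{-1}\log\mu(B(o,r))$.

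**Theorem.** *Let $X$ be a locally compact geodesic $\delta$-hyperbolic space, with $\delta\ge0$, and let $\mu$ be a non-collapsing Radon measure on $X$ of volume entropy $h<\infty$. Let a second countable locally compact group $G$ act properly on $X$ by isometries preserving $\mu$. If $p\ge1$ and $p>h\delta/\log2$, then $G$ has a continuous proper affine isometric action on $L^p(X\times X,\mu\otimes\mu)$.*

*The linear part is induced by the diagonal action, and the cocycle satisfies $\|c(g)\|^p\ge\alpha\,d(o,go)-\beta$ for some $\alpha,\beta>0$.*

This contains the main theorem of Chatterji, Dahmani, Haettel and Lécureux [CDHL, Theorem 0.1], where finiteness of $h$ is implicit in the condition on $p$.

### Previous proofs

Yu [Yu] proved that every hyperbolic group acts properly on $\ell^p$ for large $p$, using a construction of Mineyev. Nica [N1] and Bourdon [Bo] gave proofs through the boundary. Bourdon's works for all $p$ above the conformal dimension of the boundary, a bound we do not recover. Rank one simple Lie groups were treated in [CTV]. The simplest earlier arguments I know are the following.

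* Alvarez and Lafforgue [AL1] give an elementary proof for uniformly locally finite spaces, using a coarse geodesic flow on probability measures.
* Nica [N2] gives a one-page proof for hyperbolic groups. It takes as input the existence of an invariant strongly hyperbolic metric, a substantial theorem obtained from Mineyev's work or from Green metrics [NS].
* The proof in [CDHL] is the only one I know that addresses the general statement. For each $a\in X$ it builds a path metric with density $e^{-\varepsilon d(a,\cdot)}$. It compares this metric with $e^{-\varepsilon(\cdot|\cdot)_a}$ by a continuous induction on the length of paths, adapting [GH] as suggested in [AL2]. From these metrics it constructs an abstract tangent bundle, which is then shown to be negatively curved and proper.

### What is new

The contribution is the proof, which rests on two short lemmas.

In a tree, $(x|b)_a=(y|b)_a$ as soon as $(x|y)_a>d(a,b)$. In a $\delta$-hyperbolic space this holds up to an error $\delta$, and the difficulty is that the error does not decay. Lemma 1 halves the error repeatedly, at a cost of $\delta$ in $(x|y)_a$ each time. This gives the decay rate $\log2/\delta$ directly. It replaces the flow of [AL1], the strongly hyperbolic metric of [N2] and the path metrics of [CDHL]. If balls of each fixed radius have uniformly bounded measure, it is the only lemma needed (Remark 1).

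Lemma 2 exponentiates and normalizes the resulting functions, so that no such uniform bound is needed. This matters for the full statement. The proof of [CDHL, Proposition 3.1] bounds
$$\int_X \frac{e^{-p\,d(a,b)}}{\mu(B(o,d(a,b)))}\,d\mu(b)$$
independently of $a$. Such a bound forces $\sup_a\mu(B(a,1))<\infty$, which the hypotheses do not imply: take $X=\mathbb R$ and $d\mu=e^{|t|}dt$. Our proof uses only the stated hypotheses.

We use (H) three times, and geodesics only to place unit balls. No result of hyperbolic geometry is quoted.

Several ideas are borrowed. Taking the formal coboundary of a field of vectors "pointing from $a$ to $x$" is the scheme of [Yu, AL1, CDHL]. Using Gromov products of nearby pairs as a cocycle comes from [N2]. Lemma 1 is in the spirit of classical metrization lemmas such as Frink's [Fr], although I have not seen this recursion elsewhere. The weights in Lemma 2 are Gibbs weights, used as in the exponential mechanism of McSherry and Talwar [MT].

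## 2. Normalization

Balls are open, and actions are continuous. Since $h<\infty$, all balls have finite measure. As a connected locally compact metric space, $X$ is second countable. Hence $\mu\otimes\mu$ is a Radon measure and Tonelli's theorem applies to Borel functions on $X\times X$.

If $\delta=0$, increase it slightly, keeping $p>h\delta/\log 2$. Multiplying $d$ or $\mu$ by a positive constant does not change $h\delta$. So we may assume that
$$0<\delta\le1\qquad\text{and}\qquad\mu(B(a,1))\ge2\quad\text{for all }a\in X.$$
Put $\varepsilon=\log2/\delta$, so that $p\varepsilon>h$.

By the triangle inequality, $0\le(x|y)_a\le d(a,y)$, and $(x|y)_a$ is $1$-Lipschitz in each of its three variables.

## 3. Halving the error in the Gromov product

Let $P=\{(a,b)\in X\times X: d(a,b)<7\}$.

**Lemma 1.** *There are a constant $K$ and Borel functions $F_x:P\to[0,7]$, for $x\in X$, such that $F_{gx}(ga,gb)=F_x(a,b)$ for every isometry $g$, and*
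$$(x|b)_a\le F_x(a,b)\le(x|b)_a+1,\tag{1}$$
$$|F_x(a,b)-F_y(a,b)|\le Ke^{-\varepsilon(x|y)_a}.\tag{2}$$

*Proof.* Fix $(a,b)\in P$. For $n\ge0$, write $x\sim_ny$ if $x=y$ or $(x|y)_a>7+n\delta$. For bounded $f:X\to\mathbb R$, put
$$S_nf(x)=\sup\{f(y):y\sim_nx\}.$$
By (H), $x\sim_{n+1}y\sim_{n+1}z$ implies $x\sim_nz$. Hence
$$f\le S_{n+1}f\le S_{n+1}^2f\le S_nf.$$
Define functions $f_n:X\to[0,7]$ by
$$f_0(x)=(x|b)_a,\qquad f_{n+1}=\tfrac12\,(f_n+S_{n+1}f_n).$$
We claim that
$$S_nf_n-f_n\le2^{-n}.\tag{3}$$
If $y\sim_0x$ and $y\ne x$, then $(x|y)_a>7>(y|b)_a$, so (H) gives $f_0(x)\ge f_0(y)-\delta$. This proves (3) for $n=0$. The inductive step, with $S=S_{n+1}$, is
$$Sf_{n+1}-f_{n+1}\ \le\ \tfrac12(Sf_n+S^2f_n)-\tfrac12(f_n+Sf_n)\ \le\ \tfrac12(S_nf_n-f_n).$$

By (3), $0\le f_{n+1}-f_n\le2^{-n-1}$. So $f_n$ increases to a limit $f$ with $f_n\le f\le f_n+2^{-n}$. Set $F_x(a,b)=f(x)$. The case $n=0$ gives (1).

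To prove (2), let $t=(x|y)_a$. If $t>7$, choose $n\ge0$ with $7+n\delta<t\le7+(n+1)\delta$. Then $x\sim_ny$, so (3) gives
$$|f(x)-f(y)|\le|f_n(x)-f_n(y)|+2^{-n}\le 2^{1-n}\le4e^{\varepsilon(7-t)}.$$
If $t\le7$, use $|f(x)-f(y)|\le7$. In both cases (2) holds with $K=7e^{7\varepsilon}$.

The construction uses only the metric, so it is equivariant. For fixed $x$ and $y$, the condition $y\sim_{n+1}x$ is open in $a$, and $S_{n+1}f_n(x)=\sup_y\mathbf 1_{\{y\sim_{n+1}x\}}f_n(y)$ with $f_n\ge0$. By induction, each $f_n(x)$ is lower semicontinuous in $(a,b)$. Hence $F_x$ is Borel. ∎

## 4. A unit vector pointing from $a$ to $x$

Let $m(a)=\mu(B(a,7))\in[2,\infty)$. For $a,x\in X$, define $u_x^a$ and $\xi_x^a$ in $L^p(X,\mu)$ by
$$u^a_x(b)=\begin{cases}m(a)^{F_x(a,b)}&\text{if }b\in B(a,7),\\0&\text{otherwise,}\end{cases}\qquad\qquad\xi^a_x=\frac{u^a_x}{\|u^a_x\|}.$$

**Lemma 2.** *Let $a,x,y\in X$.*

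*(i) We have $\|\xi^a_x-\xi^a_y\|\le4Ke^{-\varepsilon(x|y)_a}\log m(a)$.*

*(ii) If $(x|y)_a\le1$ and $d(a,x),d(a,y)\ge6$, then $\|\xi^a_x-\xi^a_y\|\ge\frac12$.*

*Proof.* We drop the superscript $a$ and write $m=m(a)$.

(i) Let $s=Ke^{-\varepsilon(x|y)_a}\log m$. By (2), $e^{-s}u_x\le u_y\le e^su_x$. Hence
$$\xi_y\ge e^{-2s}\xi_x\ge(1-2s)\xi_x.$$
Together with the symmetric inequality, this gives $|\xi_x-\xi_y|\le2s(\xi_x+\xi_y)$. Take norms.

(ii) Let $z$ be the point at distance $6$ from $a$ on a geodesic from $a$ to $x$, so that $(x|z)_a=6$. For $b\in B(z,1)\subset B(a,7)$ we have $F_x(a,b)\ge(x|b)_a\ge5$. Thus $\|u_x\|\ge m^5$, and likewise $\|u_y\|\ge m^5$.

On the other hand, for every $b\in B(a,7)$, (1) and (H) give
$$\min\{F_x(a,b),F_y(a,b)\}\le(x|y)_a+\delta+1\le3.$$
So $\min(\xi_x,\xi_y)$ is at most $m^{-2}$ and vanishes outside a set of measure $m$. Its norm is therefore at most $m^{-2+1/p}\le\frac12$. Since $\xi_x\le|\xi_x-\xi_y|+\min(\xi_x,\xi_y)$ and $\|\xi_x\|=1$, the claim follows. ∎

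## 5. Proof of the theorem

Write $|a|=d(o,a)$. Let $G$ act on functions on $X\times X$ by $\pi(g)\phi(a,b)=\phi(g^{-1}a,g^{-1}b)$. On $V=L^p(X\times X,\mu\otimes\mu)$ this action is isometric. It is strongly continuous, by density of the compactly supported continuous functions.

Put $\Xi_x(a,b)=\xi^a_x(b)$. This function is Borel by Lemma 1 and Tonelli's theorem. Since $G$ preserves $d$ and $\mu$, we have $\pi(g)\Xi_x=\Xi_{gx}$. Therefore
$$c(g)=\Xi_{go}-\Xi_o$$
satisfies the cocycle identity $c(gg')=c(g)+\pi(g)c(g')$, and
$$\|c(g)\|^p=\int_X\|\xi^a_{go}-\xi^a_o\|^p\,d\mu(a).$$

**Integrability.** Choose $h'$ with $h<h'<p\varepsilon$, and $A$ such that $\mu(B(o,r))\le Ae^{h'r}$ for all $r\geq 0$. Then $\log m(a)\le\log A+h'(|a|+7)$. Also $(o|go)_a\ge|a|-|go|$. So Lemma 2(i) gives, for some constant $K'$,
$$\|\xi^a_{go}-\xi^a_o\|\le e^{\varepsilon|go|}\,w(a),\qquad w(a)=K'(1+|a|)e^{-\varepsilon|a|}.\tag{4}$$
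Summing over the sets $\{n-1\le|a|<n\}$,
$$\int_Xw^p\,d\mu\le A(K')^p\sum_{n\ge1}(1+n)^pe^{-p\varepsilon(n-1)}e^{h'n}<\infty.$$
Thus $c(g)\in V$, and $g\cdot\phi=\pi(g)\phi+c(g)$ is an affine isometric action on $V$.

**Growth.** Let $L=|go|$. On a geodesic from $o$ to $go$, take the points at distances $7,9,11,\dots$ from $o$, up to distance $L-7$. There are at least $(L-14)/2$ of them. The unit balls around them are disjoint, so their union has measure at least $L-14$. Every $a$ in this union satisfies $(o|go)_a\le1$ and $d(a,o),d(a,go)\ge6$. By Lemma 2(ii),
$$\|c(g)\|^p\ge2^{-p}\big(d(o,go)-14\big).\tag{5}$$

Two routine checks remain.

**Properness.** By (5), it suffices that each set $\{g:|go|\le r\}$ be relatively compact. This is the metric definition of a proper action on $X$, and it also follows from the topological one. Indeed, take a compact $Q\subset X$ with $\mu(Q)>0$, so that $T=\{g:gQ\cap Q\ne\emptyset\}$ is relatively compact. The translates $gQ$ with $|go|\le r$ lie in one ball, which has finite measure. So among them there is a finite maximal disjoint family $g_1Q,\dots,g_NQ$. Then $\{g:|go|\le r\}\subset\bigcup_i g_iT$.

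**Continuity.** Fix $r>0$ and let $\phi=\mathbf 1_{B(o,r+1)\times X}\,\Xi_o$, which lies in $V$. If $|go|<1$, then $c(g)=\pi(g)\phi-\phi$ on $B(o,r)\times X$. Hence, by (4),
$$\|c(g)\|^p\le\|\pi(g)\phi-\phi\|^p+e^{p\varepsilon}\int_{|a|\ge r}w^p\,d\mu.$$
Letting $g\to1$ and then $r\to\infty$ shows that $c$ is continuous at the identity. By the cocycle identity it is continuous everywhere. ∎

## 6. Two remarks

**Remark 1 (Yu's theorem from Lemma 1 alone).** If $\sup_am(a)<\infty$, one can skip Lemma 2 and take $c(g)=F_{go}-F_o$. By (2), $|c(g)(a,b)|\le Ke^{\varepsilon|go|}e^{-\varepsilon|a|}$, so $c(g)\in L^p(P)$.

Let $z,z'$ lie in this order on a geodesic from $o$ to $go$, with $d(z,z')=5$. For $(a,b)\in B(z,1)\times B(z',1)\subset P$, (1) gives
$$c(g)(a,b)\ge\tfrac12\big(d(go,a)-d(go,b)+d(o,b)-d(o,a)\big)-1\ge2.$$
Moving $z$ in steps of $2$ gives disjoint boxes, so $\|c(g)\|^p$ grows at least linearly in $|go|$. For the counting measure on the vertices of a Cayley graph, this proves Yu's theorem. It is the argument of [N2], with Lemma 1 in place of the existence of a strongly hyperbolic metric.

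**Remark 2 (longer chains).** Suppose that, for some integer $k\ge2$ and some $\Delta>0$,
$$(x_0|x_k)_a\ge\min_{1\le i\le k}(x_{i-1}|x_i)_a-\Delta\qquad\text{for all }a,x_0,\dots,x_k\in X.$$
Then the conclusion of the theorem holds for all $p\ge1$ with $p>h\Delta/\log k$.

Repeating points shows that the same inequality holds for shorter chains, so we may take $\delta=\Delta$. Normalize as in Section 2, but put $\varepsilon=\log k/\delta$. In Lemma 1 we now have $S_{n+1}^kf\le S_nf$, and we use
$$f_{n+1}=\frac1k\sum_{j=0}^{k-1}S_{n+1}^jf_n.$$
The same cancellation gives $S_nf_n-f_n\le k^{-n}$. Hence $0\le f_{n+1}-f_n\le k^{-n}-k^{-n-1}$ and $f_n\le f\le f_n+k^{-n}$. So Lemma 1 holds with $K=\max(7,2k)e^{7\varepsilon}$, and Sections 4 and 5 apply unchanged.

In particular, if the inequality holds for every $k$ with $\Delta=\lambda\log k+D$, for constants $\lambda\ge0$ and $D>0$, then every $p\ge1$ with $p>\lambda h$ works, whatever $D$ is. Bonk and Foertsch [BF] use chain inequalities of this form to define asymptotic upper curvature bounds. Here they are required uniformly in the base point.
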